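\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dbar}{\overline{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Limit measures of cellular automata without equicontinuity points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchard and Tisseur asked when the Ces\`aro limit $\mu_\infty$ of a
shift-ergodic measure $\mu$ under a cellular automaton is shift-ergodic, of
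maximal entropy, or ergodic for the automaton. Garc\'{\i}a-Ramos
\cite{GR} gave criteria, the first two of them for measures carried by the
equicontinuity points. We answer the three questions for all
$\mu$-equicontinuous CA, on every subshift and in every dimension; for the
first two, $\mu$-mean equicontinuity is enough. For surjective
$\mu$-equicontinuous CA on one-dimensional irreducible shifts of finite type we
show that $\mu_\infty$ is shift-ergodic if and only if an iterate of $\mu$ is
invariant, and, when $\mu$ has finite energy, if and only if $\mu$ itself is
invariant. Finite energy cannot be weakened to full support, and both
statements fail in every higher dimension, even for reversible CA.
\end{abstract}

\tableofcontents

\section{Introduction}

A cellular automaton (CA) is a continuous map $\phi$ of a subshift that
commutes with the shift $\sigma$. The orbit of an equicontinuity point can be
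predicted forever, in any window, from finitely many coordinates. Gilman
\cite{Gilman1}\cite{Gilman2} asked only that such a prediction be right with
high probability with respect to a measure $\mu$; the CA with this property are
called $\mu$-equicontinuous. They need not have a single equicontinuity point,
even when they are reversible and $\mu$ is a fully supported Bernoulli measure
(Example \ref{east}). If the prediction may also fail at a set of times of
small density we obtain the larger class of $\mu$-mean equicontinuous CA
\cite{weakeq}.

The long term statistics of a CA started from a $\sigma$-ergodic measure $\mu$
are described by the limits $\mu_\infty$ of the Ces\`aro averages of
$\phi^n\mu$. Linear CA can create entropy in the limit, taking many measures to
the uniform one \cite{Lind}\cite{PY}. On the ordered side, convergence of the
averages was proved by Blanchard and Tisseur \cite{BT} for 1D CA whose
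equicontinuity points have full measure, by Tisseur \cite{Tisseur} for 1D
$\mu$-equicontinuous CA, and by Garc\'{\i}a-Ramos \cite{GR} in any dimension
when almost every column of the spacetime diagram is eventually periodic
($\mu$-LEP). Sablik and Sep\'ulveda \cite{SS} recently treated averages along
polynomial times for 1D CA with equicontinuity points.

We are concerned with the nature of the limit. In \cite{BT} it was asked when
$\mu_\infty$ is $\sigma$-ergodic, a measure of maximal entropy (MME), or
$\phi$-ergodic. The strongest answers we know of are in \cite{GR}. Suppose that
$X$ is a 1D irreducible shift of finite type (SFT) and that the equicontinuity
points have full measure. Theorems 3.16 and 3.15 of \cite{GR} state that

\begin{enumerate}
\item[(I)] $\mu_\infty$ is the MME if and only if $\mu$ is the MME and $\phi$
is surjective;
\item[(II)] for surjective $\phi$, $\mu_\infty$ is $\sigma$-ergodic if and only
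if $\phi\mu=\mu$.
\end{enumerate}

\noindent They have multidimensional versions for subshifts with dense periodic
points and a unique, fully supported MME. It is also shown there that a
$\phi$-ergodic limit of a $\mu$-LEP CA is a finite cycle. The closing Corollary
3.25 of \cite{GR} asserts (I) and (II) for all $\mu$-equicontinuous CA on 1D
irreducible SFTs, but the theorems it summarizes rely on equicontinuity points.

In this paper we determine what happens without them. We show that if $\phi$ is
$\mu$-mean equicontinuous, on any subshift of any dimension, then the
$\sigma$-ergodic components of $\mu_\infty$ are factors of $\mu$ and all have
entropy $\lim h(\phi^n\mu)$ (Theorem \ref{decomp}). It follows that
$\mu_\infty$ is an MME exactly when all the iterates of $\mu$ are, so (I) holds
on every subshift with a unique, fully supported MME (Theorem \ref{mme}). There
is a similar result for Gibbs measures (Theorem \ref{gibbs}). It also follows,
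with no surjectivity assumption, that $\mu_\infty$ is $\sigma$-ergodic exactly
when $\phi^n\mu$ approaches it in Ornstein's metric $\dbar$, on average over
$n$ (Theorem \ref{sigma}). For 1D $\mu$-equicontinuous CA this simply means
that $\phi^n\mu$ converges (Theorem \ref{sigmalep}). The answer to the third
question needs only one column of positive probability (Theorem \ref{cycle}).

Statement (II) is more delicate, and for general $\mu$-equicontinuous CA it is
false. On 1D irreducible SFTs the correct condition is that some iterate of
$\mu$ be invariant. We prove that (II) does hold there if $\mu$ has finite
energy, or is the image of such a measure under a factor code onto $X$ (Theorem
\ref{surjective}). This covers the ergodic Gibbs measures and the fully
supported Bernoulli, Markov and hidden Markov measures. Full support and mixing
are not enough (Example \ref{fullsupport}). In every dimension $d\geq2$ we
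construct a reversible CA and a measure of finite energy whose limit is
$\sigma$-ergodic although no iterate is invariant (Example \ref{tree}). We do
not know whether (II) holds for fully supported Bernoulli measures when
$d\geq2$.

\section{Equicontinuity and local periodicity}

\subsection{Definitions}

Let $\A$ be a finite set and $W_n:=[-n,n]^d\cap\Z^d$. The \textbf{shift maps}
of $\A^{\Z^d}$ are given by $(\sigma_vx)_w=x_{v+w}$. For $x\neq y$ we put
$\dist(x,y):=2^{-n}$, where $n\geq0$ is least such that $x_{W_n}\neq y_{W_n}$.
A \textbf{subshift} is a non-empty closed shift-invariant set $X$, and it is
\textbf{1D} if $d=1$. It is an \textbf{SFT} if it can be defined by forbidding
finitely many patterns. A \textbf{factor code} is a continuous shift-commuting
map from one subshift onto another. A \textbf{CA} is a pair $(X,\phi)$ with
$\phi:X\to X$ continuous and shift-commuting; it is given by a local rule of
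some radius $r$.

The \textbf{ball} $B_n(x)$ consists of the points of $X$ that agree with $x$ on
$W_n$. The \textbf{column} of $x$ at $v\in\Z^d$ is the sequence
\[
c_v(x):=((\phi^nx)_v)_{n\geq0}.
\]
We call $x$ an \textbf{equicontinuity point}, and write $x\in EQ(\phi)$, if
each $c_v$ is constant on some ball around $x$. We write $LP(\phi)$ for the set
of \textbf{locally periodic} points, those whose columns are all periodic, and
$LEP(\phi)$ for the set of \textbf{locally eventually periodic} points, those
whose columns are all eventually periodic.

Measures are Borel probability measures. The entropy $h(\mu)$ of a
$\sigma$-invariant measure is always taken with respect to the shift. For
$\sigma$-invariant $\mu$ and $\mu'$, \textbf{Ornstein's distance}
$\dbar(\mu,\mu')$ is the infimum of $\zeta\{(x,y)\mid x_0\neq y_0\}$ over their
$\sigma$-invariant joinings $\zeta$. We will use the standard facts that
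$\dbar$-convergence implies weak convergence, that $h$ is $\dbar$-continuous,
and that $h$ is the integral of the entropies of the ergodic components.

\subsection{Measure theoretical equicontinuity and compactness}

\begin{definition}
Let $(X,\phi)$ be a CA and $\mu$ a measure on $X$.

1) $\phi$ is $\mu$-\textbf{LP} if $\mu(LP(\phi))=1$, and $\mu$-\textbf{LEP} if
$\mu(LEP(\phi))=1$.

2) $\phi$ is $\mu$-\textbf{equicontinuous} if there are compact sets $M$, of
measure arbitrarily close to one, on which the family $\{\phi^n|_M\}$ is
equicontinuous.

3) $\phi$ is $\mu$-\textbf{mean equicontinuous} if there are compact sets $M$,
of measure arbitrarily close to one, with the following property. For every
$\varepsilon>0$ there is $k$ such that all $x,y\in M$ with $y\in B_k(x)$
satisfy
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\dist(\phi^nx,\phi^ny)\leq\varepsilon.
\]
\end{definition}

The third notion comes from \cite{weakeq}; we do not require $\phi\mu=\mu$. By
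\cite[Theorem 2.13]{GR} the second one is equivalent to Gilman's, and for
$\sigma$-invariant $\mu$ it means that $c_0$ takes countably many values on a
set of full measure. Thus, for $\sigma$-invariant $\mu$,
\[
\mu\text{-LP}\Rightarrow\mu\text{-LEP}\Rightarrow
\mu\text{-equicontinuous}\Rightarrow\mu\text{-mean equicontinuous}.
\]
The shift on a Sturmian subshift shows that the last implication is strict. If
$\mu(EQ(\phi))=1$ then $\phi$ is $\mu$-equicontinuous, by the regularity of
$\mu$.

\begin{remark}
\label{oned}If $X$ is a 1D SFT and $\mu$ is $\sigma$-invariant then every
$\mu$-equicontinuous CA is $\mu$-LEP (\cite[Proposition 2.20]{GR}, after
\cite{Gilman2}). The same is true on any 1D subshift, because extending the
local rule to the full shift does not change the columns of the points of $X$.
\end{remark}

Let $\C$ be the space of Borel maps $f:X\to\A$, modulo $\mu$-null sets, with
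the metric $d_\mu(f,g):=\mu\{f\neq g\}$. It is complete and separable. We
define
\[
f_n(x):=(\phi^nx)_0\qquad\text{and}\qquad
\Lambda_N:=\frac1N\sum_{n=1}^N\delta_{f_n}.
\]
Mean equicontinuity will be used only through the next lemma. It is in the
spirit of the description of $\mu$-mean equicontinuity by bounded complexity,
known for invariant measures \cite{HLTXY}.

\begin{lemma}
\label{tight}If $\phi$ is $\mu$-mean equicontinuous then $\{\Lambda_N\}$ is a
tight family of measures on $\C$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$ take $M$ and $k$ as in the definition, with
$\mu(M)>1-\varepsilon$. The balls $B_k(x)$ cut $M$ into finitely many non-empty
sets $P_j$; choose $x^j\in P_j$. Let $g_n\in\C$ be equal to $f_n(x^j)$ on $P_j$
and to a fixed symbol outside $M$. Points that differ at the origin are at
distance one, so Fatou's lemma gives
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^Nd_\mu(f_n,g_n)\leq2\varepsilon.
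\]
The set $\{g_n\mid n\geq1\}$ is finite. Adding finitely many of the $f_n$ to it
we get a finite set $G$ with $\int d_\mu(f,G)\,d\Lambda_N(f)\leq3\varepsilon$
for all $N$.

Now let $\eta>0$. For $j\geq1$ choose a finite set $G_j$ for which these
integrals are at most $\eta4^{-j}$. The set
$\{f\mid d_\mu(f,G_j)\leq2^{-j}\text{ for all }j\}$ is closed and totally
bounded, hence compact. By Markov's inequality its complement has
$\Lambda_N$-measure at most $\eta$ for every $N$.
\end{proof}

\begin{lemma}
\label{pi}Let $(X,\phi)$ be a CA. For $x\in LEP(\phi)$ the limit
$\pi x:=\lim_k\phi^{k!}x$ exists, and it is the unique point of $LP(\phi)$ each
of whose columns eventually agrees with the corresponding column of $x$. In
particular $\pi$ commutes with $\phi$ and $\sigma$ and fixes $LP(\phi)$
pointwise. Moreover $\phi$ maps $LP(\phi)$ bijectively onto itself.
\end{lemma}

\begin{proof}
Let $c_v(x)$ have preperiod $q$ and period $p$. For $k\geq p,q$ the symbol
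$(\phi^{k!+n}x)_v$ does not depend on $k$, is $p$-periodic in $n\geq0$, and
equals $(\phi^nx)_v$ if $n\geq q$. So $\pi x$ exists and has the stated
columns. A periodic sequence is determined by any of its tails, which gives the
uniqueness and also the injectivity of $\phi$ on $LP(\phi)$. Finally, if
$z\in LP(\phi)$ then $\lim_k\phi^{k!-1}z$ is a locally periodic preimage of
$z$.
\end{proof}

\subsection{Local periodicity of surjective CA}

We will see that (II) is a consequence of local periodicity. For equicontinuity
points this property is easy to obtain, and $\sigma$-periodic points are not
needed.

\begin{lemma}
\label{eqlp}If a CA $(X,\phi)$ preserves a fully supported measure then
$EQ(\phi)\subset LP(\phi)$.
\end{lemma}

\begin{proof}
Let $c_v$ be constant on $B_n(x)$. By Poincar\'e recurrence there are $y$ and
$p\geq1$ with $y,\phi^py\in B_n(x)$. Then $c_v(x)=c_v(y)=c_v(\phi^py)$, so
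$c_v(x)$ has period $p$.
\end{proof}

The next example shows that this lemma misses some very natural CA. It is a
deterministic variant of the particle-conserving East model, and its walls are
modelled on the freezing of that model at low density \cite{WY}.

\begin{example}
\label{east}There exists a reversible CA on a 1D full shift that has no
equicontinuity points and is $\mu$-equicontinuous for a non-empty open set of
Bernoulli measures.
\end{example}

\begin{proof}
Let $\gamma$ be the involution of $\{0,1,2\}^2$ that exchanges $20$ with $11$
and $21$ with $12$, and fixes the other words. On $\{0,1,2\}^{\Z}$ apply
$\gamma$ first to all the pairs of sites $(2i,2i+1)$ and then to all the pairs
$(2i+1,2i+2)$. Regarding the former pairs as cells, this is a reversible CA
$\phi$ on nine symbols. We think of $x_i$ as a number of particles.

Call $i$ a wall if $M_k:=x_k+\dots+x_i\leq i-k$ for all $k\leq i$. Then $x_i=0$
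and $x_{i-1}\leq1$, so $\gamma$ acts trivially on both pairs that contain $i$.
The sum $M_k$ can increase only when $\gamma$ is applied to $(k-1,k)$ and
$x_{k-1}=2$. It then increases by at most one, from the value
$M_{k-1}-2\leq i-k-1$. Thus walls are permanent, and $\phi$ acts by a
permutation on the words between two walls.

Let $\mu$ be any $\sigma$-ergodic measure with less than one particle per site
on average. Define $S_0=0$ and $S_i-S_{i-1}=x_i-1$. Almost surely
$S_i\to\mp\infty$ as $i\to\pm\infty$. For each integer $c$ the least $i$ with
$S_i\leq c$ is a wall, so there are walls arbitrarily far in both directions.
Hence $\phi$ is $\mu$-LP.

Call a site $i$ saturated if, from some time on, it holds $2$ whenever $\gamma$
is about to be applied to $(i,i+1)$. If $\gamma(ab)=a'b'$ then
\[
a\geq1\Rightarrow a'\geq1,\qquad a=2\Rightarrow b'\geq1,\qquad
a=2,\ b\geq1\Rightarrow b'=2.
\]
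It follows that a saturated site is eventually never empty, and that its right
neighbour is saturated too. So a point with finitely many particles has no
saturated site. On the other hand suppose that $x_j=2$ for all $j\leq i$, where
$i<0$. By induction, before each half step all the sites $j\leq i$ are
occupied, and those that are about to be the left member of a pair hold $2$. So
$i$ is saturated, and hence so is $0$. Every ball contains points of both
kinds, and $c_0$ distinguishes them.
\end{proof}

For the rest of this section $X$ is a 1D irreducible SFT. We need the following
facts from \cite[Sections 4.4, 8.1 and 9.1]{LM}. A proper subshift of $X$ has
smaller entropy than $X$. A surjective CA on $X$ is finite-to-one, and it never
identifies two distinct points that differ in finitely many sites. It has a
\textbf{degree} $D\geq1$: every point has at least $D$ preimages, and every
\textbf{doubly transitive} point (one whose forward and backward
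$\sigma$-orbits are both dense) has exactly $D$.

\begin{proposition}
\label{eventual}Let $X$ be a 1D irreducible SFT, $\mu$ a $\sigma$-ergodic
measure and $(X,\phi)$ a surjective $\mu$-equicontinuous CA. There exists $N$
such that for almost every $x$
\[
\phi^Nx\in LP(\phi)\qquad\text{and}\qquad\phi^N\pi x=\phi^Nx.
\]
If $\phi$ is injective, or if it has degree one and $\mu$ has full support,
then $\phi$ is $\mu$-LP.
\end{proposition}

\begin{proof}
Take $m\geq r$ such that $X$ is defined by forbidden words of length $2m+1$. By
Remark \ref{oned} $\phi$ is $\mu$-LEP. So there is $N$ such that, with positive
probability, the columns of $u:=\phi^Nx$ in $[-m,m]$ are periodic. By
ergodicity, almost surely there are $i$ arbitrarily far to the left and $j$
arbitrarily far to the right such that the columns of $u$ in the two windows
$[i-m,i+m]$ and $[j-m,j+m]$ are periodic.

Let $I:=[i-m,j+m]$. Suppose that the eventually periodic sequence
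$((\phi^nu)_I)_{n\geq0}$ has least preperiod $q>0$, and let $p$ be its period.
The points $y:=\phi^{q-1}u$ and $y':=\phi^{q-1+p}u$ differ somewhere in $I$,
they agree on the two windows, and their images agree on $I$. Let $z$ be equal
to $y'$ on $I$ and to $y$ elsewhere. By the choice of $m$ we have $z\in X$,
$\phi z=\phi y'$ on $[i,j]$, and $\phi z=\phi y$ outside $[i,j]$. Hence
$\phi z=\phi y$, although $z$ and $y$ are distinct and differ in finitely many
sites. This contradiction shows that $u\in LP(\phi)$. By Lemma \ref{pi},
$\phi^N\pi x=\pi u=u$.

If $\phi$ is injective we conclude that $x=\pi x\in LP(\phi)$. If $\mu$ has
full support then almost every $x$ is doubly transitive, and so are its images.
When the degree is one $\phi^Nx$ therefore has a single $\phi^N$-preimage, and
again $x=\pi x$.
\end{proof}

We now show that a mild assumption on $\mu$ forces the degree to be one.

\begin{definition}
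A $\sigma$-invariant measure $m$ on a subshift $Y$ has \textbf{finite energy}
if, for every Borel set $E$ with $m(E)=1$ and for almost every $y$, all the
points of $Y$ that differ from $y$ in finitely many sites belong to $E$.

A measure on a 1D irreducible SFT $X$ has \textbf{hidden finite energy} if it
is of the form $\chi m$, where $Y$ is a 1D irreducible SFT, $\chi:Y\to X$ is a
factor code, and $m$ is a $\sigma$-ergodic measure of finite energy on $Y$.
\end{definition}

No uniform bound on conditional probabilities is required. Shift-invariant
Gibbs measures, and in particular fully supported Markov measures, have finite
energy. Taking $E$ to be the support, we see that a measure of finite energy on
a 1D irreducible SFT has full support. Hence so does a measure of hidden finite
energy.

Let $\theta$ be a surjective CA on $X$ and $\nu$ a $\sigma$-ergodic measure. A
$\theta$-\textbf{lift} of $\nu$ is a $\sigma$-ergodic measure $\rho$ with
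$\theta\rho=\nu$. Choosing a point according to $\nu$, and then one of its
finitely many preimages uniformly, we get a $\sigma$-invariant measure
$\nu^\theta$ (the canonical lift, see \cite{Yoo}). Almost all its ergodic
components are $\theta$-lifts of $\nu$.

A fully supported Markov measure has only one lift \cite{Tuncel}, but its
images may have several. The point of the next lemma is that the bound does not
depend on $\theta$. The idea of counting symbols and switching between
preimages comes from the study of measures of maximal relative entropy
\cite{PQS}\cite{AQ}.

\begin{lemma}
\label{lifts}Let $\nu$ be a measure of hidden finite energy on a 1D irreducible
SFT $X$. There exists $K$ such that $\nu$ has at most $K$ $\theta$-lifts for
every surjective CA $(X,\theta)$.
\end{lemma}

\begin{proof}
Write $\nu=\chi m$. After recoding, $Y$ is a one-step SFT on an alphabet
$\mathcal{B}$ and $\chi$ is a one-block code. Let $X_1,\dots,X_t$ be the cyclic
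classes of $X$; they are clopen and $\sigma^t$ is mixing on each of them. Fix
points $w^i\in X_i$. We will show that $K:=t|\mathcal{B}|$ works.

Consider the SFT
\[
Z:=\{(y,x)\in Y\times X\mid\chi y=\theta x\},
\]
with its projections $p_1$ and $p_2$. By a piece we mean a cyclic class of an
irreducible component of $Z$. Write $z\to z'$ if some point of $Z$ agrees with
$z$ at all sites far enough to the left and with $z'$ at all sites far enough
to the right. Presenting $Z$ by a graph we see that, for $z$ and $z'$ in the
union of the pieces,
\begin{equation}
z\text{ and }z'\text{ are in the same piece}\iff z\to z'\text{ and }z'\to z.
\label{piece}
\end{equation}
Indeed, inside a component there are connecting paths of every large length
allowed by the cyclic classes. Conversely, paths in both directions force $z$
and $z'$ to be in one component. The paths then stay in that component, so the
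cyclic classes agree.

Call a component $C$, and each of its pieces, full if $p_1C=Y$. We claim that
there are at most $K$ full pieces. Let $P$ be a piece of a full component $C$.
We have $\theta p_2C=\chi Y=X$, so $p_2C$ has the entropy of $X$ and hence
equals $X$. Thus finitely many shifts of the closed set $p_2P$ cover $X$, and
$p_2P$ has non-empty interior. Since it is invariant under a power of
$\sigma^t$, it contains some $X_i$. So $P$ contains a point $(y,w^i)$. Choose
one and give $P$ the label $(i,y_0)$. If $(y,w^i)$ and $(y',w^i)$ belong to $Z$
and $y_0=y_0'$, then joining the left half of either point to the right half of
the other gives a point of $Z$. By (\ref{piece}) different pieces have
different labels, which proves the claim.

Suppose that $\rho_1,\dots,\rho_{K+1}$ are distinct $\theta$-lifts of $\nu$. A
typical ergodic component of the relatively independent joining of $m$ and
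$\rho_j$ over $\nu$ is an ergodic measure on $Z$ with marginals $m$ and
$\rho_j$. It is carried by an irreducible component, which is full because $m$
has full support. Therefore $m$-almost every $y$ has the following property.

(a) For each $j$ there is a point $z^j=(y,x^j)$ in a full piece such that $x^j$
is generic for $\rho_j$ under both $\sigma$ and $\sigma^{-1}$.

Call a point balanced if it is generic for the same measure under $\sigma$ and
$\sigma^{-1}$. By the ergodic theorem $\nu^\theta$-almost every point is
balanced, so $\nu$-almost every point has only balanced $\theta$-preimages.
Since $m$ has finite energy, $m$-almost every $y$ also has the following
property.

(b) If $y'\in Y$ differs from $y$ in finitely many sites, then every
$\theta$-preimage of $\chi y'$ is balanced.

Take $y$ satisfying (a) and (b). Two of the points, say $z^j$ and $z^l$, are in
the same piece. Let $(y',x')\in Z$ witness $z^j\to z^l$. Then $y'$ differs from
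$y$ in finitely many sites and $\theta x'=\chi y'$. But $x'$ is generic for
$\rho_j$ on the left and for $\rho_l$ on the right, contradicting (b).
\end{proof}

\begin{theorem}
\label{lp}Let $X$ be a 1D irreducible SFT, $\mu$ a measure of hidden finite
energy and $(X,\phi)$ a surjective $\mu$-equicontinuous CA. Then $\phi$ has
degree one and is $\mu$-LP.
\end{theorem}

\begin{proof}
Take $N$ from Proposition \ref{eventual}. The measure $\nu:=\phi^N\mu$ has
hidden finite energy and $\nu(LP(\phi))=1$. Suppose that the degree is at least
two. By Lemma \ref{pi} every $z\in LP(\phi)$ has exactly one preimage in
$LP(\phi)$, so it also has one outside $LP(\phi)$.

Let $L_j$ be the set of points $x$ for which $j$ is the least integer with
$\phi^jx\in LP(\phi)$. These are disjoint $\sigma$-invariant Borel sets. If
$0\leq j\leq n$ then every $z\in LP(\phi)$ has a $\phi^n$-preimage in $L_j$:
take the locally periodic preimage $n-j$ times and then, if $j\geq1$, one
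preimage outside $LP(\phi)$ followed by $j-1$ arbitrary preimages. Thus for
$\theta=\phi^n$ we have $\nu^\theta(L_j)>0$ for $0\leq j\leq n$, and $\nu$ has
at least $n+1$ $\theta$-lifts. For large $n$ this contradicts Lemma
\ref{lifts}.

So the degree is one. Since $\mu$ has full support, Proposition \ref{eventual}
shows that $\phi$ is $\mu$-LP.
\end{proof}

\section{Limit behaviour}

\subsection{Ergodic decomposition}

Let $\mu_N^c:=\frac1N\sum_{n=1}^N\phi^n\mu$. If $\phi$ is $\mu$-LEP this
sequence converges weakly \cite[Theorem 3.7]{GR}. We will not need convergence.
From now on
\[
\mu_\infty=\lim_{k\to\infty}\mu_{N_k}^c
\]
denotes the weak limit of an arbitrary convergent subsequence. It is
$\phi$-invariant, and it is $\sigma$-invariant if $\mu$ is. Unless we say
otherwise, $X$ is any subshift of any dimension.

Let $\mu$ be $\sigma$-ergodic. Each $f\in\C$ defines a measurable
shift-commuting map $x\mapsto(f(\sigma_vx))_{v\in\Z^d}$. We denote the image of
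$\mu$ under this map by $\mu_f$ and call it a \textbf{factor} of $\mu$. It is a
$\sigma$-ergodic measure on $\A^{\Z^d}$, and
\begin{equation}
\mu_{f_n}=\phi^n\mu,\qquad\dbar(\mu_f,\mu_g)\leq d_\mu(f,g). \label{lip}
\end{equation}
The sequence $h(\phi^n\mu)$ is non-increasing; we denote its limit by
$h_\infty$.

\begin{theorem}
\label{decomp}Let $\mu$ be a $\sigma$-ergodic measure and $(X,\phi)$ a
$\mu$-mean equicontinuous CA. Every subsequence of $(\Lambda_{N_k})$ has a weak
limit point $\Lambda$, and for every such $\Lambda$
\[
\mu_\infty=\int_{\C}\mu_f\,d\Lambda(f),\qquad
h(\mu_f)=h_\infty\text{ for }\Lambda\text{-almost every }f.
\]
Thus almost every $\sigma$-ergodic component of $\mu_\infty$ is a factor of
$\mu$, and
\[
h(\mu_\infty)=\lim_{n\to\infty}h(\phi^n\mu)\leq h(\mu).
\]
\end{theorem}

\begin{proof}
Limit points exist by Lemma \ref{tight} and Prokhorov's theorem. Let $g$ be a
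continuous function on $\A^{\Z^d}$. By (\ref{lip}) the function
$f\mapsto\int g\,d\mu_f$ is bounded and continuous on $\C$, and its integral
with respect to $\Lambda_N$ is $\int g\,d\mu_N^c$. Passing to the limit gives
the formula for $\mu_\infty$. The measures $\mu_f$ are ergodic, so this is the
ergodic decomposition.

The function $f\mapsto|h(\mu_f)-h_\infty|$ is also bounded and continuous. Its
integral with respect to $\Lambda_N$ is
$\frac1N\sum_{n=1}^N|h(\phi^n\mu)-h_\infty|$, which tends to zero. So it
vanishes $\Lambda$-almost everywhere.
\end{proof}

Some hypothesis on $\phi$ is necessary, since addition modulo $2$ takes every
fully supported Bernoulli measure to the uniform one \cite{Lind}.

\subsection{Behaviour of $\mu_\infty$}

We now answer the questions of \cite{BT}, starting with maximal entropy.

\begin{theorem}
\label{mme}Let $\mu$ be a $\sigma$-ergodic measure and $(X,\phi)$ a $\mu$-mean
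equicontinuous CA. Then $\mu_\infty$ is an MME if and only if $\phi^n\mu$ is an
MME for every $n\geq0$.

If $X$ has a unique MME $\lambda$ and it has full support, then
$\mu_\infty=\lambda$ if and only if $\mu=\lambda$ and $\phi$ is surjective.
\end{theorem}

\begin{proof}
By Theorem \ref{decomp}, $h(\mu_\infty)=\inf_{n\geq0}h(\phi^n\mu)$. This is the
first statement.

If $\mu_\infty=\lambda$ it follows that $\mu=\phi\mu=\lambda$. The closed set
$\phi(X)$ then has full $\lambda$-measure, so it equals $X$. Conversely, a
surjective $\phi$ preserves $\lambda$ \cite{MS}: we have $\lambda=\phi\lambda'$
for some $\sigma$-invariant $\lambda'$, and $h(\lambda')\geq h(\lambda)$ forces
$\lambda'=\lambda$.
\end{proof}

Other Gibbs measures cannot be reached from outside either. An
\textbf{equilibrium state} of a continuous function $g$ is a $\sigma$-invariant
measure $\rho$ that maximizes $h(\rho)+\int g\,d\rho$. An SFT is
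\textbf{strongly irreducible} if any two of its patterns occur together in a
point, provided the distance between their supports exceeds a fixed constant.
Full shifts and 1D mixing SFTs are examples. We use two facts about these
subshifts. First, a surjective CA preserves the entropy of every
$\sigma$-invariant measure \cite{KT}. Second, by the Lanford--Ruelle theorem
(see \cite{Ruelle}) an equilibrium state $\nu$ of a H\"older function $g$ is a
Gibbs measure. Consequently it has full support, and there are constants
$\kappa_n$ such that, uniformly in $x\in X$,
\begin{equation}
\log\nu(B_n(x))=\sum_{v\in W_n}g(\sigma_vx)+\kappa_n+o(|W_n|). \label{gb}
\end{equation}

\begin{theorem}
\label{gibbs}Let $X$ be a strongly irreducible SFT, $\mu$ a $\sigma$-ergodic
measure and $(X,\phi)$ a $\mu$-mean equicontinuous CA. If $\mu_\infty$ is an
equilibrium state of a H\"older function $g$, then $\phi$ is surjective and
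$\mu$ is an equilibrium state of $g$. In particular $\mu=\mu_\infty$ if the
equilibrium state is unique.
\end{theorem}

\begin{proof}
The CA is surjective because it preserves the fully supported measure
$\mu_\infty$. Next, $\phi$ conserves $g$; this is a result of Kari and Taati
\cite{KT}, and we include the short argument. For $\sigma$-invariant $\rho$ we
have
\[
h(\rho)+\int g\circ\phi\,d\rho=h(\phi\rho)+\int g\,d(\phi\rho),
\]
and $\rho=\mu_\infty$ maximizes the right side. So $\mu_\infty$ is also an
equilibrium state of $g\circ\phi$. Subtracting the two instances of (\ref{gb})
and integrating, we find that $\int(g\circ\phi-g)\,d\rho$ is the same for all
$\sigma$-invariant $\rho$. It is zero for $\rho=\mu_\infty$.

Hence $\int g\,d(\phi^n\mu)=\int g\,d\mu$ for all $n$, and
$\int g\,d\mu_\infty=\int g\,d\mu$. By Theorem \ref{decomp} we have
$h(\mu)\geq h(\mu_\infty)$, so $\mu$ is an equilibrium state.
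\end{proof}

We turn to $\sigma$-ergodicity.

\begin{theorem}
\label{sigma}Let $\mu$ be a $\sigma$-ergodic measure and $(X,\phi)$ a
$\mu$-mean equicontinuous CA. Then $\mu_\infty$ is $\sigma$-ergodic if and only
if
\[
\lim_{k\to\infty}\frac1{N_k}\sum_{n=1}^{N_k}\dbar(\phi^n\mu,\mu_\infty)=0.
\]
In this case $\mu_\infty$ is a factor of $\mu$; in particular it is mixing if
$\mu$ is.
\end{theorem}

\begin{proof}
The average in the statement is the integral of the bounded continuous function
$f\mapsto\dbar(\mu_f,\mu_\infty)$ with respect to $\Lambda_{N_k}$. So it tends
to zero if and only if, for every limit point $\Lambda$, we have
$\mu_f=\mu_\infty$ for $\Lambda$-almost every $f$. By Theorem \ref{decomp} this
says that the ergodic decomposition of $\mu_\infty$ is trivial.
\end{proof}

For $\mu$-LEP CA the criterion takes a simpler form. It contains Theorem 3.12
of \cite{GR}, which is the case $\pi\mu=\mu$, and it turns the sufficient
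condition of \cite[Theorem 3.20]{GR} into a characterization.

\begin{theorem}
\label{sigmalep}Let $\mu$ be a $\sigma$-ergodic measure and $(X,\phi)$ a
$\mu$-LEP CA, for example a 1D $\mu$-equicontinuous CA. The following are
equivalent:

1) $\mu_\infty$ is $\sigma$-ergodic.

2) $\pi\mu$ is $\phi$-invariant.

3) $\phi^n\mu$ converges in $\dbar$.

4) $\phi^n\mu$ converges weakly.

\noindent When they hold, $\mu_\infty=\pi\mu$.
\end{theorem}

\begin{proof}
Let $\mu':=\pi\mu$. It is $\sigma$-ergodic, and by Lemma \ref{pi}
\begin{equation}
\dbar(\phi^n\mu,\phi^n\mu')\leq
\mu\{x\mid(\phi^nx)_0\neq(\phi^n\pi x)_0\}\to0. \label{asym}
\end{equation}

$1)\Rightarrow2)$ Let $\varepsilon_j$ be the $\mu'$-measure of the set where
the period of $c_0$ does not divide $j!$. Then $\varepsilon_j\to0$, and
$\dbar(\phi^n\mu',\mu')\leq\varepsilon_j$ whenever $j!$ divides $n$. The
multiples of $j!$ have positive density, so by Theorem \ref{sigma}
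$\dbar(\phi^n\mu,\mu_\infty)\to0$ along an increasing sequence of them. With
(\ref{asym}) we obtain $\dbar(\mu',\mu_\infty)\leq\varepsilon_j$. Hence
$\mu'=\mu_\infty$, which is $\phi$-invariant.

$2)\Rightarrow3)$ follows from (\ref{asym}), and $3)\Rightarrow4)$ is clear.

$4)\Rightarrow1)$ The limit must be $\mu_\infty$, and along the times $j!$ it
is $\mu'$.
\end{proof}

\begin{theorem}
\label{surjective}Let $X$ be a 1D irreducible SFT, $\mu$ a $\sigma$-ergodic
measure and $(X,\phi)$ a surjective $\mu$-equicontinuous CA.

1) $\mu_\infty$ is $\sigma$-ergodic if and only if $\phi^N\mu$ is
$\phi$-invariant for some $N\geq0$.

2) If $\mu$ has hidden finite energy, or $\phi$ is injective, then $\mu_\infty$
is $\sigma$-ergodic if and only if $\mu$ is $\phi$-invariant.
\end{theorem}

\begin{proof}
If $\phi^N\mu$ is invariant then it equals $\mu_\infty$, which is therefore
$\sigma$-ergodic. Conversely, if $\mu_\infty$ is $\sigma$-ergodic then
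$\pi\mu=\mu_\infty$ by Theorem \ref{sigmalep}. With $N$ from Proposition
\ref{eventual} we get $\phi^N\mu=\phi^N\pi\mu=\mu_\infty$. Under the hypotheses
of 2) $\phi$ is $\mu$-LP, by Theorem \ref{lp} or Proposition \ref{eventual},
and so $\mu=\pi\mu=\mu_\infty$.
\end{proof}

\begin{remark}
By Lemma \ref{eqlp} and Theorem \ref{sigmalep}, the conclusion of 2) also holds
on any subshift if $\mu(EQ(\phi))=1$ and $\phi$ preserves a fully supported
measure. So the density of periodic points can be dropped from
\cite[Theorem 3.17]{GR}.
\end{remark}

For the last question we need much less than $\mu$-equicontinuity. The
hypothesis below holds for every CA that is not $\mu$-sensitive, and when
$d\geq2$ such a CA need not be $\mu$-equicontinuous \cite{BGT}.

\begin{theorem}
\label{cycle}Let $(X,\phi)$ be a CA and $\mu$ a $\sigma$-invariant measure.
Suppose that $c_0$ is constant on a Borel set $E$ of positive measure. Then
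$\mu_\infty$ is $\phi$-ergodic if and only if it is the uniform measure on a
periodic orbit of $\phi$.
\end{theorem}

\begin{proof}
Assume that $\mu_\infty$ is $\phi$-ergodic, and let $e$ be a standard basis
vector. By Poincar\'e recurrence there is a non-zero multiple $v$ of $e$ such
that $E':=E\cap\sigma_v^{-1}E$ has positive measure. Let $\mu'$ be $\mu$
conditioned on $E'$. Since $c_0=c_v$ on $E'$, all the measures $\phi^n\mu'$ are
carried by the closed set $\{y\mid y_0=y_v\}$. Take a limit point of their
Ces\`aro averages along $(N_k)$. It is $\phi$-invariant and bounded by
$\mu_\infty/\mu(E')$, so by ergodicity it equals $\mu_\infty$. Thus $y_0=y_v$
for $\mu_\infty$-almost every $y$, and by $\sigma$-invariance $\sigma_vy=y$
almost surely.

Doing this for each $e$ shows that $\mu_\infty$ is carried by a finite set.
Being $\phi$-ergodic, it is uniform on one cycle. The converse is clear.
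\end{proof}

This theorem does not extend to $\mu$-mean equicontinuous CA, as the shift on a
Sturmian subshift shows.

\subsection{Counterexamples}

We show that Theorem \ref{surjective} is sharp. For
$(\phi x)_i=x_i+x_{i+1}\bmod2$ the point mass at $1^\infty$ is mapped to the
invariant point mass at $0^\infty$. This already contradicts the third item of
\cite[Corollary 3.25]{GR}, but the measure is degenerate. The next example
shows that full support and mixing do not help.

\begin{example}
\label{fullsupport}There exist a surjective CA on a 1D full shift and a fully
supported $\sigma$-mixing measure $\mu$ such that $\phi$ is
$\mu$-equicontinuous, $\mu_\infty$ is $\sigma$-mixing and $\phi\mu\neq\mu$.
\end{example}

\begin{proof}
Let $\A=\F_2^3$ and write $x_i=(s_i,a_i,b_i)$. We define
\[
(\phi x)_i:=(s_i,\ a_i+a_{i+1}+s_ib_{i-1},\ b_i+(1+s_i)b_{i-1}).
\]
Let $\Phi$ be the same rule acting on finite words, with the missing neighbours
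taken to be zero. For fixed $s$ it is linear and unipotent: list the $b_i$ from
left to right and then the $a_i$ from right to left, and each variable changes
by a combination of earlier ones. So $\Phi$ permutes the words of each length.
Hence $\phi$ has dense image and is surjective. If $\kappa$ is the map that
adds $1$ to every $a_i$, then $\phi\kappa=\phi$.

Call a word $w$ closed if the first $a$ and the last $b$ of $\Phi^tw$ are zero
for all $t\geq0$. The closed words of each length are permuted by $\Phi$. A
cell reads only the $a$ of its right neighbour and the $b$ of its left
neighbour. So on a concatenation of closed words $\phi$ acts by applying $\Phi$
to each of them.

We claim that every word $u$ occurs in a closed word. Put $u$ on $[1,n]$ and
the symbol $(1,0,0)$ at $0$ and at $n+1$, which will be the last site. Then
$b_0$ and $b_{n+1}$ stay zero, and the evolution of $[1,n+1]$ does not depend
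on what we put to the left of $0$. Let $\alpha(t)$ be the value of $a_1$ at
time $t$, and $\Delta\alpha(t):=\alpha(t+1)+\alpha(t)$. By unipotence
$\Delta^k\alpha=0$ for some $k\geq1$. For $1\leq j\leq k$ put the symbol
$(0,0,\Delta^{j-1}\alpha(0))$ at $-j$. By induction on $t$, the value of
$b_{-j}$ at time $t$ is $\Delta^{j-1}\alpha(t)$. In particular $b_{-1}=a_1$ at
all times, so $a$ stays zero on $[-k,0]$. Thus the word on $[-k,n+1]$ is
closed.

Choose a probability distribution on the closed words that is positive, depends
only on the length, and has finite mean length. Let $\nu$ be the law of the
stationary concatenation of independent words with this distribution. It is
$\phi$-invariant, $\nu(LP(\phi))=1$, and by the claim it has full support.
There are closed words of length one, so $\nu$ is a factor of an aperiodic
positive recurrent Markov chain, and hence it is $\sigma$-mixing. These words
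have $a=0$, and by giving them enough weight we arrange that
$\nu\{a_0=1\}<1/2$.

Let $\mu:=\kappa\nu$. It is mixing and fully supported, and $\mu\neq\nu$. Since
$\phi\mu=\phi\nu=\nu$, the CA is $\mu$-LEP and $\mu_\infty=\nu$.
\end{proof}

In higher dimensions a signal can escape to infinity while visiting each site
at most once, and every part of Theorem \ref{surjective} breaks down. The
construction uses two classical devices, the H-tree and Fredkin's second order
rules (see \cite{TM}).

\begin{example}
\label{tree}For every $d\geq2$ there exist a reversible CA on a $d$-dimensional
full shift and a $\sigma$-ergodic measure $\mu$ of finite energy such that
$\phi$ is $\mu$-LEP, $\mu_\infty$ is $\sigma$-ergodic, and none of the measures
$\phi^n\mu$ is $\phi$-invariant.
\end{example}

\begin{proof}
A symbol is a triple $(R,a,b)$ with $R\subset\{\pm e_1,\pm e_2\}$ and
$a,b\in\F_2$. We say that $v$ reads $v+e$ if $e\in R_v$. The CA
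\[
(\phi x)_v:=\Big(R_v,\ b_v,\ a_v+\sum_{e\in R_v}b_{v+e}\Big)
\]
is reversible. Writing the pair $(a_v,b_v)$ at time $t$ as
$(u_t(v),u_{t+1}(v))$, the rule becomes
\begin{equation}
u_{t+1}(v)=u_{t-1}(v)+\sum_{e\in R_v}u_t(v+e)\qquad(t\geq1). \label{wave}
\end{equation}
We first take $d=2$.

\textit{The tree.} Let $\xi$ be a pair of independent Haar distributed $2$-adic
integers; almost surely neither is in $\Z$. For $k\geq0$ call $v\in\Z^2$ a
$k$-centre if both coordinates of $\xi+v$ have $2$-adic valuation $k$, and then
call $v+W_{2^k-1}$ a $k$-square. The $k$-squares are the connected components
of the set where neither coordinate of $\xi+v$ is divisible by $2^{k+1}$.
Hence two squares are either nested, or disjoint and not adjacent. The
$(k+1)$-square with centre $c$ contains four $k$-squares, with centres
$c+(\pm2^k,\pm2^k)$. We call the two on the right free. Almost surely every
site lies in infinitely many free squares.

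Join each of these four centres to $c$ by an oriented path of $2^k$ horizontal
steps followed by $2^k$ vertical steps. Let $T$ be the union of all these
paths, over all $k$ and $c$. A horizontal step starts at a site where the
valuations $(i,j)$ of $\xi+v$ satisfy $i\leq j=k$, and a vertical step at a
site where $j<i=k+1$. It follows that every $v\in T$ has a unique successor. We
can also define a height $\ell(v)$ that equals $2^{k+1}-1$ at the $k$-centres
and increases by one at each step. The sites of height one are the $0$-centres.
Every other site of $T$ has either one predecessor, or two on opposite sides.

Let each $v\in T$ read its successor and, if $\ell(v)>1$, one predecessor,
namely the left or lower one if there are two. Sites outside $T$ read nothing.
Then
\[
u_t(v):=\begin{cases}1&\text{if }v\in T\text{ and }\ell(v)=t\\
0&\text{otherwise}\end{cases}
\]
solves (\ref{wave}), because the term of the successor cancels $u_{t-1}(v)$ and
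the term of the predecessor equals $u_{t+1}(v)$. Let $x^\xi:=(R,u_0,u_1)$.

The only step of $T$ between a square and its complement is the last horizontal
step of the path leaving its centre. If the square is free, this step ends at a
site that reads its other predecessor. So in $x^\xi$ no site outside a free
square reads a site inside it.

\textit{The measure.} Select each free $k$-square independently with
probability $2^{-k-1}$, and let $U$ be the union of the selected squares. By
the Borel--Cantelli lemma every site of $U$ lies in a maximal selected square.
Let $x$ be obtained from $x^\xi$ by putting independent uniform symbols on $U$,
and let $\mu$ be the law of $x$. It is a factor of the product of an ergodic
rotation and an independent process, so it is $\sigma$-ergodic.

To prove finite energy it suffices to show the following: if $\mu(E)=0$ and
$x'$ is obtained from $x$ by writing a given symbol at the origin, then
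$x'\notin E$ almost surely. Condition on a typical $\xi$. For a free square
$S\ni0$ let $\Omega_S$ be the event that no square strictly containing $S$ is
selected. Given $\Omega_S$, the restrictions of $x$ to $S$ and to its
complement are independent. The first takes every value with positive
probability, since $S$ may be selected. So given $\Omega_S$ the law of $x'$ is
absolutely continuous with respect to that of $x$, and $x'\notin E$ almost
surely. The probability of $\Omega_S$ tends to one as $S$ grows, and the
assertion follows.

\textit{The limit.} Sites outside $U$ read only sites outside $U$. They evolve
as in $x^\xi$, and their pairs $(a,b)$ are eventually zero. A maximal selected
square $S$ is not adjacent to any other site of $U$. So at each step the pairs
on $S$ are transformed by a permutation of $(\F_2^2)^S$ that depends only on
the sets $R_v$ and on finitely many values outside $U$. These permutations are
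eventually constant in time, and hence $\phi$ is $\mu$-LEP. Moreover, given
$\xi$, the selection and the sets $R_v$, the pairs on $U$ are independent and
uniform at every fixed time. Therefore $\phi^n\mu$ converges weakly, and by
Theorem \ref{sigmalep} its limit $\mu_\infty$ is $\sigma$-ergodic. Finally, for
$n\geq1$,
\[
\phi^n\mu\{a_0=1\}-\mu_\infty\{a_0=1\}
=\mathbb{P}(0\in T\setminus U,\ \ell(0)=n)>0,
\]
because every height occurs and
$\mathbb{P}(0\notin U\mid\xi)\geq\prod_{k\geq0}(1-2^{-k-1})$. If some iterate
of $\mu$ were invariant, all the later ones would equal $\mu_\infty$. So none
is.

For $d>2$ use the same $\xi$ in all the planes parallel to $e_1$ and $e_2$,
with independent selections and symbols in different planes. The proof is
unchanged.
\end{proof}

The measure in this example does not come from a bounded interaction, since
large defects are needed to alter the high parts of the tree. We have not been
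able to decide the following.

\medskip Q: Does (II) hold for $\mu$-equicontinuous CA when $d\geq2$ and $\mu$
is a fully supported Bernoulli measure?\medskip

We finish by collecting our answers for $\mu$-equicontinuous CA.

\begin{corollary}
Let $X$ be a subshift of any dimension, $\mu$ a $\sigma$-ergodic measure,
$(X,\phi)$ a $\mu$-equicontinuous CA, and $\mu_\infty=\lim\mu^c_{N_k}$.

\begin{itemize}
\item $\mu_\infty$ is an MME if and only if all the measures $\phi^n\mu$,
$n\geq0$, are.

\item $\mu_\infty$ is $\phi$-ergodic if and only if it is uniform on a periodic
orbit of $\phi$.

\item $\mu_\infty$ is $\sigma$-ergodic if and only if
$\frac1{N_k}\sum_{n=1}^{N_k}\dbar(\phi^n\mu,\mu_\infty)\to0$.
\end{itemize}

\noindent If $d=1$ the last condition means that $\phi^n\mu$ converges. If in
addition $X$ is an irreducible SFT and $\phi$ is surjective, it means that
$\phi^n\mu$ is eventually constant. If furthermore $\mu$ has hidden finite
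energy, it means that $\phi\mu=\mu$.
\end{corollary}

\end{document}
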